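# The $L_2$ test for regression quantiles over the full bandwidth range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mammen, Van Keilegom and Yu (2019) derived the limit law of a kernel $L_2$ statistic for parametric quantile models. Under local alternatives they needed $nh^{3d/2}\to\infty$, up to logarithms, and they conjectured that this can be weakened at the price of a different mean. We prove the limit theorem whenever $h\to0$ and $nh^d/\log n\to\infty$. For a clipped statistic, $nh^d\to\infty$ suffices. We expand the null mean to all orders and compute the leading additional drift. The condition $nh^{3d/2}\to\infty$ is the exact threshold for the classical centring, even under the null hypothesis. We also construct a modified statistic that needs no centring and has the classical local power below this threshold.

## 1. Introduction

Let $(X_i,Y_i)$, $i\le n$, be i.i.d. in $\mathcal X\times\mathbb R$, where $\mathcal X\subset\mathbb R^d$. Let $m_\alpha(x)$ be the conditional $\alpha$-quantile of $Y$ given $X=x$. We test whether $m_\alpha=m_{\alpha,\theta(\alpha)}$ for all $\alpha$ in a compact set $A\subset(0,1)$.

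Let $\hat r(x,\alpha)$ be the $\alpha$-quantile of the residuals $Y_i-m_{\alpha,\hat\theta(\alpha)}(X_i)$ with weights $K((x-X_i)/h)$. The test statistic is
$$\hat T=\langle \hat r^2\rangle,\qquad \langle g\rangle:=\int_A\int_{\mathcal X}g(x,\alpha)\,w(x,\alpha)\,dx\,\nu(d\alpha),$$
where $\nu$ is a finite measure. Lebesgue measure and a point mass give the two statistics of Mammen, Van Keilegom and Yu [13], henceforth MVY. Statement numbers refer to the arXiv version of that paper. Throughout,
$$N=nh^d,\qquad a=n^{-1/2}h^{-d/4},\qquad M=nh^{3d/2}.$$
We often use the identities $a^2=h^{d/2}/N=(nN)^{-1/2}$ and $M=(aN)^2$.

### Previous results

The analogous test in mean regression is studied by Härdle and Mammen [8]. For quantiles, uniform Bahadur representations [6, 10, 11] give the limit law of $\hat T$ when $nh^{3d}\to\infty$, up to logarithms.

The best result known to us is MVY's Theorem 2. It gives asymptotic normality under alternatives at distance $a$ when $M$ grows faster than powers of $\log n$. It requires a product kernel with a non-lattice property, an error density with bounded second derivative, and a fixed smooth direction of departure. MVY conjecture that the bandwidth condition can be weakened with a changed mean, and they sketch why the test should then behave like a linear test. They also state that their null limit holds without the condition on $M$. Example 5 below shows that this last statement is false.

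Tests based on smoothed residual signs [9, 12, 17] are different statistics and avoid the nonlinearity studied here. The second-order bias of quantile estimators has been analysed for parametric regression [4] and for panels [1, 2]. Those papers do not treat $\hat T$.

### What is new

1. **Theorem 1** proves MVY's conjecture over the whole range $N\to\infty$, with clipping if $N/\log n\not\to\infty$. It needs only a Lipschitz error density and no non-lattice condition. The direction of departure can be any bounded sequence of functions.
2. **Theorem 2 and Corollary 3** expand the mean, with no logarithmic losses, and identify a sharp transition at $M\asymp1$.
3. **Theorem 4** gives a test with the classical local power and no centring term. It covers every $h=n^{-\kappa}$ with $0<\kappa<1/d$, provided the error density is smooth enough in the response variable.

For $h\asymp n^{-1/(4+d)}$, the admissible dimensions extend from $d\le7$ to all $d$. For the testing bandwidth $h\asymp n^{-2/(8+d)}$ they extend from $d\le3$ to $d\le7$, which is every dimension in which $N\to\infty$.

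We take two ideas from MVY: averaging Bahadur remainders over disjoint windows, and obtaining moments of quantiles from Edgeworth expansions. The main new step is Lemma 9. It finds the effect of the alternative with error $o(a^2)$, even when $a$ is smaller than every power of $1/N$.

## 2. Results

### Assumptions

Let $\varepsilon_{i\alpha}=Y_i-m_\alpha(X_i)$ have conditional distribution function $F_\alpha(y|x)$, so that $F_\alpha(0|x)=\alpha$. Suppose
$$m_\alpha=m_{\alpha,\theta_0(\alpha)}+\tau\Delta_\alpha,\qquad \sup_{x,\alpha}|\Delta_\alpha(x)|\le C .$$
The objects $\tau,\Delta,\theta_0,F_\alpha$ may depend on $n$. All functions are jointly measurable. Constants $c,C>0$, moduli of continuity and remainder terms are uniform in $n,x,\alpha$.

**(A1)** $\mathcal X$ is compact and convex with nonempty interior. The density $p$ of $X$ is continuous and positive on $\mathcal X$. The weight $w\ge0$ is continuous, and $\langle1\rangle>0$.

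**(A2)** For some $c_0>0$, $F_\alpha(\cdot|x)$ has a density $f_\alpha(\cdot|x)$ on $[-2c_0,2c_0]$. There, $c\le f_\alpha\le C$ and
$$|f_\alpha(y|x)-f_\alpha(y'|x')|\le C|y-y'|+\omega(|x-x'|),\qquad \omega(0+)=0.$$

**(A3)** $K$ is a Riemann integrable probability density supported in $[-1,1]^d$ and bounded away from zero near the origin. Also $h\to0$ and $N\to\infty$.

**(A4)** Uniformly in $x,\alpha$,
$$m_{\alpha,\hat\theta(\alpha)}(x)-m_{\alpha,\theta_0(\alpha)}(x)=(\hat\theta(\alpha)-\theta_0(\alpha))^\top\gamma_\alpha(x)+o_P(n^{-1/2}).$$
Here $\gamma$ is deterministic and bounded, with modulus of continuity $\omega_\gamma$ in $x$. With $\delta_n=\sup_\alpha|\hat\theta(\alpha)-\theta_0(\alpha)|$,
$$\sqrt n\,\delta_n\{\omega_\gamma(h)+h^{d/4}+N^{-1/2}\}=o_P(1).$$

Any uniformly $\sqrt n$-consistent estimator in a smooth model satisfies (A4). The next two conditions are not used in Theorem 1.

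**(C)** $K(U)$ has a density when $U$ is uniform on some ball centred at $0$.

**(S$_r$)** On $[-2c_0,2c_0]$, the first $r-1$ derivatives of $F_\alpha(\cdot|x)$ are uniformly bounded and Lipschitz. Here $r\ge2$ is an integer, and (S$_2$) is part of (A2).

MVY's assumptions (B1)–(B5) imply (A1)–(A4), (C) and (S$_3$). Here we read their positivity of the error density as uniform, as their proofs do, and their weight as nonnegative and nonzero.

### Notation

We usually suppress $x$ and $\alpha$. Put $k_i=K((x-X_i)/h)$. The weighted quantile of numbers $v_1,\dots,v_n$ is
$$\inf\Big\{y:\sum_i k_i(1\{v_i\le y\}-\alpha)\ge0\Big\}.$$
This is the smallest minimiser of the weighted check loss. It equals $-\infty$ if all $k_i$ vanish. Let $Q_\tau$ be the weighted quantile of $\varepsilon_i+\tau\Delta(X_i)$. When $\tau$ is varied in this expression, the error law is held fixed.

If $N$ grows slowly, some windows are empty. We therefore clip, putting
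$$\psi(y)=\max(-c_0,\min(y,c_0)),\qquad T_n=\langle\psi(\hat r)^2\rangle .$$
Define
$$G=h^{-d}E[k_1f(0|X_1)],\qquad \sigma_h^2=\frac{\alpha(1-\alpha)h^{-d}Ek_1^2}{G^2},\qquad \Delta^h=\frac{E[k_1f(0|X_1)\Delta(X_1)]}{E[k_1f(0|X_1)]},$$
$$\mu_n=\langle E\psi(Q_0)^2\rangle,\qquad \ell=\frac{d}{d\tau}E\psi(Q_\tau)^2\Big|_{\tau=0},\qquad \Lambda_n=\langle\ell\rangle,\qquad D_n=\langle(\Delta^h)^2\rangle.$$
Formula (7) below gives $\ell$ exactly and shows that it is linear in $\Delta$. Finally, with $C_K=\int\{\int K(v)K(v+u)\,dv\}^2du$, put
$$V_n=2C_K\iint(\alpha\wedge\alpha'-\alpha\alpha')^2\int_{\mathcal X}\frac{w(x,\alpha)w(x,\alpha')}{p(x)^2f_\alpha(0|x)^2f_{\alpha'}(0|x)^2}\,dx\,\nu(d\alpha)\,\nu(d\alpha').$$
By (A1) and (A2), $c\le V_n\le C$.

### The limit theorem

**Theorem 1.** *Assume (A1)–(A4) and $\tau=o(N^{-1/2})$. Then*
$$T_n=\mu_n+\tau\Lambda_n+\tau^2D_n+a^2\sqrt{V_n}\,Z_n+o_P(a^2+\tau^2),\qquad Z_n\Rightarrow\mathcal N(0,1).$$
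*In particular, for $\tau=a$,*
$$V_n^{-1/2}\big\{nh^{d/2}(T_n-\mu_n)-\Lambda_n/a-D_n\big\}\Rightarrow\mathcal N(0,1).$$
*If $N/\log n\to\infty$, then $P(T_n=\hat T)\to1$, so the same conclusions hold for $\hat T$.*

### The mean

Put $\beta=\alpha(1-\alpha)$, $\beta'=1-2\alpha$ and $K_j=\int K^j$. Let $q_j$ be the $j$th derivative of $F_\alpha^{-1}(\cdot|x)$ at $\alpha$. With $f,f',f''$ evaluated at $y=0$,
$$q_1=1/f,\qquad q_2=-f'/f^3,\qquad q_3=(3f'^2-ff'')/f^5.$$
Define
$$\rho=\frac{K_2}{2p}(\beta'q_1+\beta q_2),$$
$$\chi=\frac{K_2^2}{p^2}\Big(\tfrac32\beta'^2q_1^2+\tfrac92\beta\beta'q_1q_2+\tfrac34\beta^2q_2^2+\beta^2q_1q_3\Big)-\frac{K_3}{p^2}\Big(\tfrac23(1-3\beta)q_1^2+\beta\beta'q_1q_2\Big).$$

**Theorem 2.** *Assume (A1)–(A3), (C) and (S$_r$).*

*(i) For each integer $l\ge1$,*
$$E\psi(Q_0)^l=\sum_{l/2\le j<(l+r-1)/2}c_{l,j}N^{-j}+O(N^{-(l+r-1)/2}),$$
*where $j$ runs over integers. The coefficients are bounded. They depend on $x,\alpha,K,h$ and the law of one observation, but not otherwise on the sample size. Moreover $c_{2,1}=\sigma_h^2$.*

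*(ii) Uniformly over $x$ with $x+[-h,h]^d\subset\mathcal X$, we have $c_{1,1}=\rho+o(1)$ if $r\ge3$, and $c_{2,2}=\chi+o(1)$ if $r\ge4$.*

*(iii) $\Lambda_n=O(1/N)$. If $r\ge3$ and $\Delta$ is equicontinuous in $x$, then $N\Lambda_n=2\langle\rho\Delta\rangle+o(1)$.*

Let $b_n=h^{-d/2}\langle\sigma_h^2\rangle$. This is the classical centring, which comes from the linear Bahadur term.

**Corollary 3.** *Assume (A1)–(A4), (C) and (S$_3$). Let $\tau=a$ and let $\Delta$ be equicontinuous in $x$. Then*
$$nh^{d/2}(T_n-\mu_n)=\langle\Delta^2\rangle+\frac{2\langle\rho\Delta\rangle+o(1)}{\sqrt M}+\sqrt{V_n}Z_n+o_P(1),$$
*and $nh^{d/2}\mu_n=b_n+O(1/M)$. Under (S$_4$),*
$$nh^{d/2}\mu_n=b_n+\frac{\langle\chi\rangle+o(1)}{M}.$$
*Consequently:*

*(a) If $M\to\infty$, then $V_n^{-1/2}(nh^{d/2}T_n-b_n-\langle\Delta^2\rangle)\Rightarrow\mathcal N(0,1)$.*

*(b) If (S$_4$) holds and $M\to M_0\in(0,\infty)$, the same limit holds with $\langle\Delta^2\rangle$ replaced by*
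$$\langle\Delta^2\rangle+2M_0^{-1/2}\langle\rho\Delta\rangle+M_0^{-1}\langle\chi\rangle .$$

*(c) If (S$_4$) holds, $\Delta=0$ and $|\langle\chi\rangle|\ge c$, then the conclusion of (a) holds if and only if $M\to\infty$.*

*(d) If (S$_r$) holds and $nh^{d+d/(r-1)}\to\infty$, then $\mu_n=\sum_{1\le j<(r+1)/2}\langle c_{2,j}\rangle N^{-j}+o(a^2)$.*

*Proof.* Insert Theorem 2 into Theorem 1. Use $aN=\sqrt M$, $D_n=\langle\Delta^2\rangle+o(1)$, and the fact that the boundary strip excluded in (ii) has volume $O(h)$. ∎

**Consequence for power.** Take one level $\alpha$ and a fixed error law, under the regularity conditions of the corollary. Reject when $T_n>\mu_n+za^2\sqrt{V_n}$. This test has asymptotic level $1-\Phi(z)$ for every admissible bandwidth.

Now let $M\to0$. At distance $\tau=a$, the power tends to $1$ if $\langle\rho\Delta\rangle>0$ and to $0$ if $\langle\rho\Delta\rangle<0$. This proves the linear behaviour that MVY anticipated. For $\Delta=-\rho$ and $\tau=1/N$, Theorems 1 and 2 give $N^2(T_n-\mu_n)\to-\langle\rho^2\rangle$ in probability. So if $\langle\rho^2\rangle>0$, the power can tend to $0$ at the distance $1/N\gg a$.

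### A test without centring or linear drift

We combine the generalised split-sample jackknife [3, 15] with products over disjoint subsamples. Let $J=\lceil r/2\rceil$, and split the sample by index into $B$ equal groups. We assume that $BJ!$ divides $n$. Otherwise discard fewer than $BJ!$ observations, which is $o(n)$ below.

For each $l\le J$, split group $b$ into $l$ equal blocks. Compute $\hat r$ on each block, with the same $h$ and $\hat\theta$, and let $\bar r_{b,l}$ be the average of these $l$ estimates. Put
$$\tilde r_b=\sum_{l=1}^J(-1)^{l-1}\binom Jl\bar r_{b,l},\qquad \tilde T=\frac1{B(B-1)}\sum_{b\ne b'}\langle\tilde r_b\tilde r_{b'}\rangle .$$
Set $\tilde T=0$ if some block has an empty window.

**Theorem 4.** *Assume (A1)–(A4), (C), (S$_r$), $\tau=a$, and*
$$nh^{d+d/(2r-2)}\to\infty .$$
*Choose $B\to\infty$ with $(B/N)^{r/2}=o(a)$, which this bandwidth condition makes possible. Then*
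$$V_n^{-1/2}\big(nh^{d/2}\tilde T-D_n\big)\Rightarrow\mathcal N(0,1).$$

Only $V_n$ has to be estimated. Uniformly consistent estimators of $p$ and $f_\alpha(0|\cdot)$ suffice, with no rate. The test with critical value $z$ then has asymptotic level $1-\Phi(z)$ and power $\Phi(D_n/\sqrt{V_n}-z)+o(1)$. Under MVY's smoothness, $r=3$, the bandwidth condition is $nh^{5d/4}\to\infty$.

### Comparison with the statement in MVY

**Example 5.** Let $d=1$ and $\alpha=1/2$. Let $X$ be uniform on $[0,1]$, and let $Y$ be standard normal and independent of $X$. Test the true simple hypothesis $m_{1/2}=0$. Take $K(u)=\frac{15}{16}(1-u^2)_+^2$, a smooth weight with compact support in $(0,1)$, and $h=n^{-3/4}$.

MVY's (B1)–(B5) hold, and their centring equals $b_n$ for large $n$. Since $K_2=5/7$ and $K_3\le\frac{15}{16}K_2$,
$$\chi=\tfrac{\pi^2}{4}K_2^2-\tfrac{\pi}{3}K_3>0.$$
Here $M=n^{-1/8}$, so Corollary 3 gives $nh^{1/2}\hat T-b_n\to+\infty$ in probability. The gap is in MVY's Lemma 5: a remainder of order $N^{-2}$ is $o(a^2)$ only if $M\to\infty$.

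Two constants also differ from those printed in MVY.

- Their single-level variance has a factor $4$ where ours has $2$. Their integrated variance has $f_\alpha^4$ where ours has $f_\alpha^2f_{\alpha'}^2$. We derive $V_n$ in Section 4.
- They centre at $h^{-d/2}\langle\beta K_2/(pf^2)\rangle$. Under their assumptions this differs from $b_n$ by $O(h^{1-d/2})$, through smoothing and boundary effects. That bound is negligible only for $d=1$, so we keep $b_n$.

## 3. Basic lemmas

In this section we assume (A1)–(A3) and take $n$ large. Represent $Y_i$ as the conditional quantile function evaluated at a uniform variable $U_i$ independent of $X_i$. Then $\{\varepsilon_{i\alpha}\le y\}=\{U_i\le F_\alpha(y|X_i)\}$.

If $\mathcal X$ contains a ball $\mathcal B_0$, then by convexity it contains $x+s(\mathcal B_0-x)$ for $x\in\mathcal X$ and $0<s<1$. Taking $s$ to be a small multiple of $h$ gives the following fact.

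**(G)** For each ball $\mathcal B$ centred at $0$, the set $\{u\in\mathcal B:x-hu\in\mathcal X\}$ contains a ball of fixed radius. Hence it contains one of finitely many fixed balls.

It follows that $Ek_1^j\asymp h^d$ for each $j\ge1$, and that $G\asymp1$, up to the boundary. By (A2), $c\le F(y|x)\le1-c$ for $|y|\le c_0$.

Put
$$S_\tau(y)=\sum_ik_i\big(1\{\varepsilon_i+\tau\Delta(X_i)\le y\}-\alpha\big),\qquad L=-\frac{S_0(0)}{NG},$$
and let $\xi_i(y)$ be the $i$th summand of $S_0(y)$. Then $EL=0$ and $EL^2=\sigma_h^2/N$. Since $Q_\tau\le y$ if and only if $S_\tau(y)\ge0$,
$$E\psi(Q_\tau)^l=\int_{-c_0}^{c_0}l\,y^{l-1}\big[1\{y>0\}-P(S_\tau(y)\ge0)\big]dy. \tag{1}$$

**Lemma 6 (tails).** *For $|\tau|\le N^{-1/2}$ and $0\le y\le c_0$,*
$$P(S_\tau(y)<0)+P(S_\tau(-y)\ge0)\le Ce^{-cNy^2}. \tag{2}$$
*For each fixed $t\in(0,c_0]$,*
$$P\Big(\sup_{x,\alpha}|Q_0|>t\Big)\le C_th^{-d}e^{-c_tN}. \tag{3}$$

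*Proof.* For $y\ge CN^{-1/2}$ we have $\pm ES_\tau(\pm y)\ge cNy$. The summands are bounded and their total variance is $O(N)$, so Bernstein's inequality gives (2). For smaller $y$, (2) is trivial.

For (3), note that
$$S_0(t)\ge\sum_ik_i(1\{U_i\le\alpha+ct\}-\alpha),$$
and the right side has mean at least $c'tN$. A symmetric bound holds for $S_0(-t)$. It therefore suffices to show that the sums $\sum_i k_i1\{U_i\le u\}$ stay within a small multiple of $N$ of their means, uniformly in $x$ and $u\in[0,1]$.

Cut $\mathbb R^d\times[0,1]$ into boxes with sides $\eta h,\dots,\eta h,\eta$. Each function $K((x-\cdot)/h)1\{\cdot\le u\}$ lies between two bounded step functions supported on $O(\eta^{-d-1})$ boxes. By Riemann integrability, their means differ by at most $\omega_K(\eta)h^d$, uniformly in $x,u$, where $\omega_K(0+)=0$.

By Bernstein's inequality and a union bound, all box counts are within $\eta^{d+2}N$ of their means, outside an event of probability $C_\eta h^{-d}e^{-c_\eta N}$. Choose $\eta$ small in terms of $t$. ∎

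**Lemma 7 (linearisation).** *Uniformly in $|\tau|\le N^{-1/2}$,*
$$\|\psi(Q_\tau)-L-\tau\Delta^h\|_4=o(N^{-1/2}),\qquad \|L\|_4=O(N^{-1/2}).$$

*Proof.* We use Ghosh's monotonicity argument [5]. For fixed $s$, the difference $S_\tau(s/\sqrt N)-S_0(0)$ has mean $NG(s/\sqrt N-\tau\Delta^h)+O(1)$ and variance $O(\sqrt N)$. Thus
$$\frac{S_\tau(s/\sqrt N)}{G\sqrt N}=s-\sqrt N(L+\tau\Delta^h)+o_P(1).$$
The left side is monotone in $s$, and $\sqrt N(L+\tau\Delta^h)$ is tight. Applying the display on an arbitrarily fine and long finite grid gives $\sqrt N(Q_\tau-L-\tau\Delta^h)=o_P(1)$. The probability bounds used are uniform in $x,\alpha,\tau$.

By (2) and Bernstein's inequality, $\sqrt N\psi(Q_\tau)$ and $\sqrt NL$ have bounded moments of every order. This gives convergence in $L^4$. ∎

Call a random variable $R(x)$ *local* if it depends only on those labelled observations for which $X_i\in\mathcal W_x:=x+[-h,h]^d$.

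**Lemma 8 (averaging).** *If each $R(x)$ is local, then*
$$\operatorname{Var}\int_{\mathcal X}R(x)\,dx\le Ch^d\sup_x\operatorname{Var}R(x).$$

*Proof.* The pairs $(x,x')$ with intersecting windows have measure $O(h^d)$. It suffices to show that $R(x)$ and $R(x')$ have correlation $O(h^d)$ when the windows are disjoint.

Let $O_i^x$ equal $(X_i,U_i)$ if $X_i\in\mathcal W_x$, and a dummy symbol otherwise. Up to an additive constant, a function of $O_1^x$ is a variable $g$ that vanishes unless $X_1\in\mathcal W_x$. With $\pi_x=P(X_1\in\mathcal W_x)\le Ch^d$, Cauchy–Schwarz gives
$$(Eg)^2\le\frac{\pi_x}{1-\pi_x}\operatorname{Var}g.$$
For a corresponding function $g'$ of $O_1^{x'}$ we have $gg'=0$, so $\operatorname{Cov}(g,g')=-Eg\,Eg'$. Hence the maximal correlation of $O_1^x$ and $O_1^{x'}$ is $O(h^d)$.

For i.i.d. pairs, the maximal correlation between the two whole sequences equals that of one pair (Witsenhausen [16]). This proves the claim. ∎

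**Lemma 9 (effect of the alternative).** *The derivative $\ell$ exists. If $\tau=o(N^{-1/2})$, then*
$$E\psi(Q_\tau)=E\psi(Q_0)+\tau\Delta^h+o(\tau), \tag{4}$$
$$E\psi(Q_\tau)^2=E\psi(Q_0)^2+\tau\ell+\tau^2(\Delta^h)^2+o(\tau^2). \tag{5}$$

*Proof.* First let $\tau=t/\sqrt N$ with any $|t|\le1$, and fix $|y|\le c_0$. Put $F_i=F(y|X_i)$ and
$$s_i=1\{k_i>0\}\frac{1\{\varepsilon_i\le y\}-F_i}{F_i(1-F_i)},\qquad \eta_i=\{F(y-\tau\Delta(X_i)|X_i)-F_i\}\,s_i .$$
Reweighting by $\prod_i(1+\eta_i)$ leaves the law of the $X_i$ unchanged. When $k_i>0$, it changes the conditional probability of $\{\varepsilon_i\le y\}$ to $F(y-\tau\Delta(X_i)|X_i)$. It therefore turns the law of $S_0(y)$ into that of $S_\tau(y)$.

Let $\zeta_i=-N^{-1/2}\Delta(X_i)f(y|X_i)s_i$. The pairs $(\eta_i,\zeta_i)$ are i.i.d. and centred. By (A2),
$$nE\zeta_1^2\le C,\qquad nE(\eta_1-t\zeta_1)^2\le Ct^4/N .$$
The elementary symmetric polynomials in $\eta_1,\dots,\eta_n$ are orthogonal. The $j$th has second moment $\binom nj(E\eta_1^2)^j\le(Ct^2)^j/j!$. Hence
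$$\Big\|\prod_i(1+\eta_i)-1-t\sum_i\zeta_i-t^2\sum_{i<j}\zeta_i\zeta_j\Big\|_2\le C\big(|t|^3+t^2N^{-1/2}\big).$$

Let $\Xi(y)=1\{y>0\}-1\{S_0(y)\ge0\}$. The bracket in (1) equals $E[\Xi(y)\prod_i(1+\eta_i)]$, and (2) gives $\|\Xi(y)\|_2\le Ce^{-cNy^2}$.

For $l=1,2$, set $\Psi_l(t)=N^{l/2}E\psi(Q_{t/\sqrt N})^l$. Since $N^{l/2}\int|y|^{l-1}e^{-cNy^2}dy\le C$, Cauchy–Schwarz yields
$$\Psi_l(t)=\Psi_l(0)+d_{l1}t+d_{l2}t^2+O(|t|^3+t^2N^{-1/2}),\qquad |t|\le1. \tag{6}$$
The coefficients are bounded and do not depend on $t$. In particular, $\ell=d_{21}/\sqrt N$ exists.

We identify $d_{11}$ and $d_{22}$ using fixed values of $t$. By Lemma 7,
$$\Psi_1(t)-\Psi_1(0)=t\Delta^h+o(1),\qquad \Psi_2(t)+\Psi_2(-t)-2\Psi_2(0)=2t^2(\Delta^h)^2+o(1).$$
Comparison with (6) gives, for every fixed $t\in(0,1]$,
$$\limsup_n\sup_{x,\alpha}\big(|d_{11}-\Delta^h|+|d_{22}-(\Delta^h)^2|\big)\le Ct.$$
The left side is therefore zero. Now apply (6) with $t=\sqrt N\tau\to0$. ∎

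The proof also gives a formula for $\ell$. Let $S'(y)=S_0(y)-\xi_1(y)$ and
$$\Pi(y,k)=P\big(-(1-\alpha)k\le S'(y)<\alpha k\big).$$
Conditioning on the first indicator gives $E[1\{S_0(y)\ge0\}s_1\mid X_1]=\Pi(y,k_1)$. Hence
$$\ell=\int_{-c_0}^{c_0}2y\;nE\big[\Delta(X_1)f(y|X_1)\Pi(y,k_1)\big]\,dy. \tag{7}$$

Next, let $\kappa_j(y)$ be $h^{-d}$ times the $j$th cumulant of $\xi_1(y)$. The normalised moments are
$$h^{-d}E\xi_1(y)^j=h^{-d}E\Big[k_1^j\big\{(-\alpha)^j+((1-\alpha)^j-(-\alpha)^j)F(y|X_1)\big\}\Big]. \tag{8}$$
The function $\kappa_j$ equals (8) plus $h^d$ times a polynomial in $h^d$ and the lower normalised moments. So $\kappa_j$ inherits the smoothness of $F$.

For $|y|\le c_0$, conditioning on $X_1$ gives $c\le\kappa_2(y)\le C$. Also $\kappa_1(y)=Gy+O(y^2)$ and $\kappa_1(y)/y\ge c$. Put
$$v(y)=\frac{\kappa_1(y)}{\sqrt{\kappa_2(y)}},\qquad W_y=\frac{ES_0(y)-S_0(y)}{\sqrt{N\kappa_2(y)}}.$$
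Then
$$P(S_0(y)\ge0)=P(W_y\le\sqrt Nv(y)),\qquad v(y)/y\ge c,\qquad |v(y)+v(-y)|\le Cy^2. \tag{9}$$

**Lemma 10 (bias bound).** $|E\psi(Q_\tau)|\le C(|\tau|+1/N)$.

*Proof.* Since $|\psi(Q_\tau)-\psi(Q_0)|\le C|\tau|$, we may take $\tau=0$.

We use the nonuniform Berry–Esseen inequality [14, Ch. V]. For a standardised sum of $n$ i.i.d. copies of $\xi$, it bounds the error of the normal approximation at $z$ by
$$C\,E|\xi-E\xi|^3\,n^{-1/2}(\operatorname{Var}\xi)^{-3/2}(1+|z|)^{-3}.$$
For $W_y$ this is $O(N^{-1/2}(1+|z|)^{-3})$. By (1) and (9),
$$E\psi(Q_0)=\int_0^{c_0}\big\{\Phi(-\sqrt Nv(y))-\Phi(\sqrt Nv(-y))\big\}dy+O(1/N).$$
By (9) again, the integrand is $O(\sqrt Ny^2e^{-cNy^2})$. Its integral is $O(1/N)$. ∎

## 4. Proof of Theorem 1

**Step 1: the quadratic form.** Put $H_{ij}=h^{-d}\langle\xi_i(0)\xi_j(0)/G^2\rangle$. Then
$$\langle L^2\rangle=a^4\sum_{i,j}H_{ij}.$$
The kernel $H$ is a symmetric function of the pairs $(X_i,U_i)$ and $(X_j,U_j)$. It satisfies $E[H_{12}\mid X_1,U_1]=0$ and $|H_{ij}|\le C1\{|X_i-X_j|_\infty\le2h\}$. The diagonal part of $\langle L^2\rangle$ has variance $O(a^8n)=O(a^4/N)=o(a^4)$.

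The covariance of $1\{U\le\alpha\}$ and $1\{U\le\alpha'\}$ is $\alpha\wedge\alpha'-\alpha\alpha'$. Therefore $h^{-d}EH_{12}^2$ equals
$$\iint(\alpha\wedge\alpha'-\alpha\alpha')^2\iint\frac{\{h^{-d}E[k_1(x)k_1(x+hu)]\}^2\,w(x,\alpha)w(x+hu,\alpha')}{G(x,\alpha)^2\,G(x+hu,\alpha')^2}\,du\,dx\,\nu(d\alpha)\nu(d\alpha'),$$
where $x,x+hu\in\mathcal X$ and $|u|_\infty\le2$. For interior $x$, the expression in braces tends to $p(x)\int K(v)K(v+u)\,dv$, and $G(x+hu,\alpha)-p(x)f_\alpha(0|x)\to0$. Bounded convergence gives
$$2h^{-d}EH_{12}^2=V_n+o(1).$$

We apply Hall's theorem [7, Theorem 1]. For a symmetric degenerate kernel, put $H^*_{12}=E[H_{13}H_{23}\mid X_1,U_1,X_2,U_2]$. The theorem states that $\sum_{i<j}H_{ij}$ is asymptotically normal with mean zero and variance $\frac12n^2EH_{12}^2$ if
$$\frac{E(H^*_{12})^2+n^{-1}EH_{12}^4}{(EH_{12}^2)^2}\to0 .$$
Here $|H_{12}^*|\le Ch^d1\{|X_1-X_2|_\infty\le4h\}$ and $EH_{12}^4\le Ch^d$. So the ratio is $O(h^d+1/N)$. Thus
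$$Z_n:=\frac{a^2}{\sqrt{V_n}}\sum_{i\ne j}H_{ij}\Rightarrow\mathcal N(0,1),\qquad \langle L^2-EL^2\rangle=a^2\sqrt{V_n}Z_n+o_P(a^2). \tag{10}$$

**Step 2: known parameter.** The variable $R=\psi(Q_\tau)^2-L^2$ is local. Since $\tau=o(N^{-1/2})$, Lemma 7 gives $\|R\|_2=o(1/N)$. By Lemma 8,
$$\langle R-ER\rangle=o_P(h^{d/2}/N)=o_P(a^2).$$
Combining this with (10) and (5),
$$\langle\psi(Q_\tau)^2\rangle=\mu_n+\tau\Lambda_n+\tau^2D_n+a^2\sqrt{V_n}Z_n+o_P(a^2+\tau^2). \tag{11}$$

**Step 3: estimated parameter.** Put $g=(\hat\theta(\alpha)-\theta_0(\alpha))^\top\gamma_\alpha(x)$. A weighted quantile is translation equivariant. It is also $1$-Lipschitz in the maximum norm of the entries with positive weight. As in MVY's Lemma 2, (A4) therefore gives
$$\hat r=Q_\tau-g+e,\qquad \sup_{x,\alpha}|e|\le C\delta_n\omega_\gamma(h)+o_P(n^{-1/2})=o_P(n^{-1/2}). \tag{12}$$
On empty windows we take $e=0$.

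By (A4), both $\delta_n$ and $\sup|e-g|$ are $o_P(\min(a,a^2N))$. When $|e-g|\le c_0/2$,
$$\big|\psi(\hat r)^2-\psi(Q_\tau)^2-2(e-g)\psi(Q_\tau)\big|\le(e-g)^2+C|e-g|\,1\{|Q_\tau|>c_0/2\}.$$
By (2), the integral of the right side is $o_P(a^2)+o_P(a^2Ne^{-cN})=o_P(a^2)$. Also
$$\langle e\,\psi(Q_\tau)\rangle=o_P(n^{-1/2})\,O_P(N^{-1/2})=o_P(a^2).$$
Finally, Lemmas 8 and 10 give
$$|\langle g\,\psi(Q_\tau)\rangle|\le\delta_n\int_A\Big|\int_{\mathcal X}\psi(Q_\tau)\gamma w\,dx\Big|\,d\nu=\delta_n\,O_P\big(|\tau|+N^{-1}+n^{-1/2}\big)=o_P(a|\tau|+a^2).$$
So (11) also holds for $T_n$.

**Step 4: removing the clipping.** Suppose $N/\log n\to\infty$. Since $h^{-d}\le n$, (3) and (12) show that $\sup|\hat r|\to0$ in probability. Hence $P(T_n=\hat T)\to1$. ∎

## 5. Proof of Theorem 2

Put $\epsilon=N^{-1/2}$ and $\lambda_j=\kappa_j/\kappa_2^{j/2}$. Let $\varphi$ be the standard normal density.

**Lemma 11.** *Assume (A1)–(A3) and (C). For each $m\ge1$, uniformly in $z\in\mathbb R$ and $|y|\le c_0$,*
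$$P(W_y\le z)=\Phi(z)+\varphi(z)\sum_{j=1}^m\epsilon^jP_j(z,y)+O(\epsilon^{m+1}).$$
*The $P_j$ are the usual Edgeworth polynomials. Their coefficients are polynomials in the $\lambda_i(y)$, and $P_j$ has the parity of $j+1$ in $z$. In particular, $P_1=\lambda_3(y)(z^2-1)/6$, and $P_2$ is a combination of the Hermite polynomials of degrees $3$ and $5$.*

*Proof.* The summands vanish with probability tending to one, so we check uniformity directly.

By (G), the law of $\xi_1(y)$ dominates $ch^d$ times the law of $(1-\alpha)K(U)$. Here $U$ is uniform on one of finitely many balls inside the ball of (C). Each such $K(U)$ is bounded and has a density, so its characteristic function has modulus at most $1-c\min(t^2,1)$. Hence
$$|Ee^{it\xi_1(y)}|\le1-ch^d\min(t^2,1),\qquad t\in\mathbb R.$$
It follows that $|Ee^{itW_y}|\le\exp(-cN^{2/7})$ for $|t|\ge N^{1/7}$.

For complex $|s|\le1$ we have $|Ee^{s\xi_1(y)}-1|\le Ch^d$. So $h^{-d}\log Ee^{s\xi_1(y)}$ is analytic and bounded there, and $|\lambda_j|/j!\le C^j$. For $|t|\le N^{1/7}$,
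$$Ee^{itW_y}=e^{-t^2/2}\exp\Big(\sum_{j\ge3}\epsilon^{j-2}\lambda_j\frac{(-it)^j}{j!}\Big).$$
Regard $\epsilon$ as a complex variable. On the disc $|\epsilon|\le c(1+|t|)^{-3}$, the last factor differs from $1$ by at most $C\min(|t|,1)$. By Cauchy's estimates, its Taylor polynomial of degree $m$ in $\epsilon$ has error at most
$$C\epsilon^{m+1}\min(|t|,1)(1+|t|)^{3m+3}$$
at $\epsilon=N^{-1/2}$. This polynomial times $e^{-t^2/2}$ is, by definition, the Fourier–Stieltjes transform of the stated expansion $\mathcal E(z)$.

Esseen's smoothing inequality [14, Ch. V] states that
$$\sup_z|P(W_y\le z)-\mathcal E(z)|\le C\int_{-T}^T\frac{|Ee^{itW_y}-\hat{\mathcal E}(t)|}{|t|}\,dt+\frac{C\sup|\mathcal E'|}{T}.$$
Take $T=\epsilon^{-m-1}$. ∎

**Proof of (i).** We have $v'(0)=1/\sigma_h\ge c$, and $v'$ is Lipschitz. So $v$ has an inverse $y(\cdot)$ on a fixed interval $[-v_0,v_0]$, with the smoothness described in (S$_r$). By (2), the part of the integral (1) outside $y([-v_0,v_0])$ is $O(e^{-cN})$.

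Put $g(v)=y(v)^l$. Insert (9) and Lemma 11 into (1), with $m=l+r$. Change variables from $y$ to $v$, and integrate the $\Phi$ term by parts. With $Z$ standard normal, this gives
$$E\psi(Q_0)^l=E\,g(\epsilon Z)-\sum_{j=1}^m\epsilon^{j+1}E\big[g'(\epsilon Z)P_j(Z,y(\epsilon Z))\big]+O(\epsilon^{m+1}). \tag{13}$$
The expectations on the right are restricted to $|\epsilon Z|\le v_0$.

Taylor's theorem gives the following approximations:

- $g(v)$ is a polynomial divisible by $v^l$, plus $O(|v|^{l+r-1})$;
- $g'(v)$ is a polynomial divisible by $v^{l-1}$, plus $O(|v|^{l+r-2})$;
- each coefficient of $P_j(\cdot,y(v))$ is a polynomial plus $O(|v|^r)$.

Substitute these into (13), and then drop the restriction on $Z$ at an exponentially small cost. The result is a polynomial in $\epsilon$ divisible by $\epsilon^l$, plus $O(\epsilon^{l+r-1})$. By the parity of $P_j$ and the symmetry of $Z$, only even powers of $\epsilon$ occur.

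The coefficients are bounded and are determined by the functions $\kappa_j$, which involve only one observation. For $l=2$, the leading coefficient is $y'(0)^2=\sigma_h^2$.

**Proof of (ii).** To the orders allowed by (S$_r$), write
$$y(v)=y_1v+y_2v^2+y_3v^3+\cdots,\qquad \lambda_3(y(v))=s_0+s_1v+\cdots.$$
We have $E(Z^2-1)=0$, $E[Z^2(Z^2-1)]=2$ and $E[ZP_2(Z,0)]=0$. So (13) gives
$$c_{1,1}=y_2,\qquad c_{2,2}=3y_2^2+6y_1y_3-\tfrac23y_1^2s_1-2y_1y_2s_0. \tag{14}$$

The $y$-derivatives of $F$ at $0$, up to order $r-1$, are equicontinuous in $x$. For $f$ this is (A2). The higher derivatives are uniform limits of finite differences of $f$, by (S$_r$).

Put $u=F(y|x)-\alpha$. By (8), at the points $x$ under consideration we may compute (14), up to $o(1)$, from
$$\kappa_1=pu,\qquad\kappa_2=pK_2(\beta+\beta'u),\qquad\kappa_3=pK_3\{\beta\beta'+(1-3\beta)u\}.$$
The factor $p$ multiplies $c_{1,1}$ by $p^{-1}$ and $c_{2,2}$ by $p^{-2}$, so take $p=1$.

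Solving $u=v\sqrt{K_2(\beta+\beta'u)}$ gives $u=u_1v+u_2v^2+u_3v^3+\cdots$, where
$$u_1=\sqrt{K_2\beta},\qquad u_2=\frac{K_2\beta'}2,\qquad u_3=\frac{u_1K_2\beta'^2}{8\beta}.$$
Since $y=q_1u+q_2u^2/2+q_3u^3/6+\cdots$, we obtain
$$y_1=q_1u_1,\qquad y_2=\tfrac12K_2(\beta'q_1+\beta q_2),\qquad 6y_1y_3=K_2^2\big(\tfrac34\beta'^2q_1^2+3\beta\beta'q_1q_2+\beta^2q_1q_3\big).$$
From $\lambda_3=\kappa_3/\kappa_2^{3/2}$ and $\beta'^2=1-4\beta$,
$$y_1s_0=q_1\beta'K_3/K_2,\qquad y_1^2s_1=K_3q_1^2\big(3\beta-\tfrac12\big).$$
Substitution in (14) gives $\rho$ and $\chi$.

**Proof of (iii).** We first show that
$$|\ell|\le CN^{-1}\sup_{\mathcal W_x\cap\mathcal X}|\Delta|. \tag{15}$$
By linearity, assume that the supremum is $1$. Apply Lemma 11 with $m=3$ to the $n-1$ summands of $S'(y)$, and put $N'=(n-1)h^d$. Subtracting the expansions at the two endpoints in the definition of $\Pi$ gives, for bounded $k\ge0$,
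$$\Pi(y,k)=\frac{k\,\varphi(\sqrt{N'}v(y))}{\sqrt{N'\kappa_2(y)}}+O\big(N^{-1}e^{-cNy^2}+N^{-2}\big).$$
Also $\Pi(y,0)=0$ and $nP(k_1>0)\le CN$. Therefore
$$nE[\Delta(X_1)f(y|X_1)\Pi(y,k_1)]=\frac N{\sqrt{N'}}\Gamma(y)\varphi(\sqrt{N'}v(y))+O\big(e^{-cNy^2}+N^{-1}\big),$$
where $\Gamma(y)=h^{-d}E[k_1\Delta(X_1)f(y|X_1)]/\sqrt{\kappa_2(y)}$ is bounded and Lipschitz.

By (9), the values of the main term at $y$ and at $-y$ differ by at most
$$C\sqrt N(|y|+\sqrt Ny^2)e^{-cNy^2}\le Ce^{-c'Ny^2}.$$
Only this odd part and the error term contribute to (7). Both contribute $O(1/N)$. This proves (15), and hence $\Lambda_n=O(1/N)$.

For the constant direction $1$ we have $Q_\tau=Q_0+\tau$. The corresponding derivative is
$$2E[Q_0;|Q_0|<c_0]=2E\psi(Q_0)+O(e^{-cN}).$$
If $\Delta$ is equicontinuous, apply (15) to $\Delta-\Delta(x)$. This gives $\ell=2\Delta(x)E\psi(Q_0)+o(1/N)$. Now use (i) and (ii) and integrate. The boundary strip has volume $O(h)$, and $N\ell$ is bounded on it. ∎

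## 6. Proof of Theorem 4

For a block in the $l$-fold split, the role of $N$ is played by $N/(Bl)$. Since $a\le n^{-1/4}$, the choice of $B$ gives $N/B\ge n^{1/(2r)}$ for large $n$. So the preceding results apply to each block.

Let $\tilde Q_b$ be defined like $\tilde r_b$, with each block estimate replaced by that block's $\psi(Q_a)$. By (3) and a union bound over the $O(B)$ blocks, with probability tending to one no window is empty and no clipping occurs. The bound in (12) holds for all blocks simultaneously, and the jackknife weights sum to one. So on this event
$$\tilde r_b=\tilde Q_b-g+e_b,\qquad\max_b\sup_{x,\alpha}|e_b|=o_P(n^{-1/2}), \tag{16}$$
with $g$ as in (12).

**The mean.** The sum $\sum_{l=1}^J(-1)^{l-1}\binom Jl\,l^j$ equals $1$ for $j=0$ and $0$ for $1\le j<J$. The coefficients $c_{1,j}$ in Theorem 2(i) are the same for all block sizes, so their contributions cancel. Together with (4), this gives
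$$\tilde m:=E\tilde Q_b=a\Delta^h+o(a)+O((B/N)^{r/2})=a\Delta^h+o(a).$$

**The fluctuations.** Let
$$L_b=-\frac B{NG}\sum_{i\in\text{group }b}\xi_i(0).$$
For each $l$, the average of the linear terms of the $l$ blocks is $L_b$. By Lemma 7,
$$\tilde Q_b=\tilde m+L_b+R_b,\qquad ER_b=0,\qquad\|R_b\|_2=o(\sqrt{B/N}),\qquad\|L_b\|_2=O(\sqrt{B/N}).$$
Write $\operatorname{Av}$ for the average over ordered pairs $b\ne b'$. Then
$$\operatorname{Av}\tilde Q_b\tilde Q_{b'}=\tilde m^2+\operatorname{Av}L_bL_{b'}+\Big[\frac{2\tilde m}B\sum_b(L_b+R_b)+\operatorname{Av}(2L_bR_{b'}+R_bR_{b'})\Big].$$
The bracket is centred and local. The groups are independent, so products belonging to different unordered pairs are orthogonal. The $L^2$ norm of the bracket is therefore
$$O(aN^{-1/2})+B^{-1}o(B/N)=o(1/N).$$
By Lemma 8, its integral is $o_P(a^2)$. Also $\langle\tilde m^2\rangle=a^2D_n+o(a^2)$.

Next,
$$\langle\operatorname{Av}L_bL_{b'}\rangle=\frac B{B-1}\,a^4\sum_{i,j\text{ in different groups}}H_{ij}.$$
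The variables $H_{ij}$, $i<j$, are orthogonal, and at most a fraction $1/B\to0$ of the pairs lie within a group. By (10), the last display equals $a^2\sqrt{V_n}Z_n+o_P(a^2)$.

**The estimated parameter.** Let $\bar Q$ be the average of all $\tilde Q_b$, and let $\bar Q_{-b}$ be the average omitting group $b$. Both have mean $O(a)$ and $L^2$ norm $O(N^{-1/2})$. By (16),
$$\operatorname{Av}\tilde r_b\tilde r_{b'}-\operatorname{Av}\tilde Q_b\tilde Q_{b'}=-2g\bar Q+\frac2B\sum_be_b\bar Q_{-b}+\operatorname{Av}(e_b-g)(e_{b'}-g).$$
Recall that $\delta_n=o_P(a)$ and $n^{-1/2}\le a$. After integration:

- the first term is $\delta_nO_P(a+n^{-1/2})=o_P(a^2)$, by Lemma 8;
- the second is $o_P(n^{-1/2})O_P(N^{-1/2})=o_P(a^2)$;
- the third is $o_P(a^2)$.

Hence $a^{-2}\tilde T=D_n+\sqrt{V_n}Z_n+o_P(1)$. ∎
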